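# A Lévy–Itô decomposition and variational well-posedness for arbitrary cylindrical Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and pathwise uniqueness of variational solutions of $dX=F(X)\,dt+G(X)\,dL$, where $L$ is an arbitrary cylindrical Lévy process and the coefficients are fully locally monotone. We first show that every cylindrical Lévy process on a Hilbert space is the sum of a drift, a weakly square-integrable martingale and a cylindrical compound Poisson process. We then solve fully locally monotone equations with square-integrable Lévy noise. This second step needs no compact embedding and no higher moments, and it extends the known results even for Wiener noise.

## 1. Introduction

We study
$$dX(t)=F(X(t))\,dt+G(X(t-))\,dL(t),\qquad X(0)=X_0, \tag{1}$$
in a Gelfand triple $V\subset H\subset V^*$, where $L$ is a cylindrical Lévy process [2].

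**Known results for cylindrical noise.** Kosmala and Riedle [13] constructed variational solutions without moment assumptions, under three restrictions:

- The noise is diagonal, $L(t)u=\sum_j\ell_j(t)(u,e_j)$ with independent $\ell_j$, and satisfies a weight condition (A6).
- The coefficients are globally monotone, and the drift grows linearly.
- The hypotheses on the coefficients hold at every truncation level of the jumps.

Later work concerns mild solutions. Canonical $\alpha$-stable noise is treated in [14, 7]. Using the integration theory of [12, 6], Bodó, Cox, Jakubowski and Riedle [5] recently treated arbitrary $L$, for semilinear equations with globally Lipschitz coefficients. They name the lack of a Lévy–Itô decomposition as an obstacle to Galerkin and variational methods.

**Known results for Wiener and Poisson noise.** Liu and Röckner [17] and Brzeźniak, Liu and Zhu [8] extended the monotone theory [15] to a monotonicity constant depending on one of the two arguments. Röckner, Shang and Zhang [21] and Kumar and Mohan [16] allow it to depend on both arguments (fully local monotonicity). They require a compact embedding $V\subset H$, and a smallness condition for gradient-dependent noise. The results of [8, 16] also use higher moments of the jumps. The critical variational setting [1, 3] avoids compactness and smallness, but needs a Hilbert space $V$ and excludes, for example, the $p$-Laplacian.

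**What is new.**

1. Every cylindrical Lévy process has a Lévy–Itô decomposition, provided the large jumps are allowed to be cylindrical random variables (Theorem 1).
2. Equation (1) is well posed for arbitrary $L$ and fully locally monotone coefficients (Theorem 2). This removes all three restrictions of [13]. It covers, for example, the two-dimensional Navier–Stokes and $p$-Laplace equations, which lie outside both [13] and [5].
3. For square-integrable noise, the compactness, smallness and higher-moment assumptions in [21, 16] are not needed for existence and uniqueness (Theorem 3).

We consider autonomous coefficients. We do not treat mild solutions for general semigroups, and our hypotheses do not contain those of [1, 3].

## 2. Setting and results

The filtered probability space satisfies the usual conditions. Let $U$ and $H$ be separable, infinite-dimensional real Hilbert spaces, with norms $|\cdot|$ and inner products $(\cdot,\cdot)$. The Hilbert–Schmidt class is $\mathcal L_2(U,H)$, with norm $\|\cdot\|_2$.

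Let $(V,\|\cdot\|)$ be a separable reflexive Banach space, densely embedded in $H$, with $|v|\le\|v\|$. The norm of $V^*$ is $\|\cdot\|_*$. Fix $p\in(1,\infty)$, put $p'=p/(p-1)$, and fix an orthonormal basis $(h_l)\subset V$ of $H$ whose span is dense in $V$.

### The noise

A *cylindrical random variable* is a continuous linear map $\xi:U\to L^0(\Omega)$. A *cylindrical Lévy process* is a family $(L(t))_{t\ge0}$ of these such that every $(Lu_1,\dots,Lu_n)$ is an $(\mathcal F_t)$-Lévy process.

A *splitting* of $L$ with rate $\lambda\in[0,\infty)$ is a representation
$$L(t)u=t(b,u)+M(t)u+\sum_{T_i\le t}\xi_iu\qquad(u\in U,\ t\geq 0) \tag{2}$$
with the following properties.

- $b\in U$.
- $M$ is a mean-zero cylindrical Lévy process with $\mathbb E(M(t)u)^2=t(Qu,u)$, for a bounded symmetric operator $Q\ge0$.
- $T_1<T_2<\cdots$ are the jump times of an $(\mathcal F_t)$-Poisson process of rate $\lambda$. If $\lambda=0$, the sum is absent.
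- The $\xi_i$ are identically distributed cylindrical random variables, and $\xi_i$ is $\mathcal F_{T_i}$-measurable and independent of $\mathcal F_{T_i-}$.

**Theorem 1.** *Every cylindrical Lévy process has splittings of arbitrarily small rate.*

An operator $\Phi\in\mathcal L(U,H)$ *radonifies* $\xi$ if $\sum_l(\xi\Phi^*h_l)^2<\infty$ a.s. Hilbert–Schmidt operators radonify every cylindrical random variable [22, Theorem VI.5.2 and Proposition VI.5.3].

### The coefficients

Let $\mathcal K$ be a Hilbert space. A pair $A:V\to V^*$, $B:V\to\mathcal K$ *satisfies* (H) if there are a constant $C_0\geq 0$ and a nondecreasing function $K:[0,\infty)\to[1,\infty)$ with the following properties. In (H2)–(H4), $R\geq 0$ is arbitrary and $v,w\in V$ satisfy $|v|,|w|\le R$.

- **(H1)** $s\mapsto\langle A(v_1+sv_2),v_3\rangle$ is continuous for all $v_1,v_2,v_3\in V$.
- **(H2)** $2\langle A(v)-A(w),v-w\rangle+\|B(v)-B(w)\|_{\mathcal K}^2\le K(R)(1+\|v\|^p+\|w\|^p)|v-w|^2$.
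- **(H3)** $2\langle A(v),v\rangle+\|B(v)\|_{\mathcal K}^2+K(R)^{-1}\|v\|^p\le C_0(1+|v|^2)$.
- **(H4)** $\|A(v)\|_*^{p'}\le K(R)(1+\|v\|^p)$.

No restriction is placed on the growth of $K$.

### Solutions

Let $\mathcal X$ be the class of adapted càdlàg $H$-valued processes with paths in $L^p_{\rm loc}([0,\infty);V)$. Put $\bar X(t)=X(t-)$ if $t>0$ and $X(t-)\in V$, and $\bar X(t)=0$ otherwise. For $X\in\mathcal X$, the process $\bar X$ is predictable and $V$-valued, and $\bar X=X$ almost everywhere.

For bounded predictable $U$-valued $\psi$, the real integral $\int_0^t\psi\,dL$ is the unique linear extension of the elementary integral that turns bounded pointwise convergence into convergence in probability. We construct it in Section 3.3.

Let $F:V\to V^*$ and $G:V\to\mathcal L(U,H)$, with $F$ and every $G(\cdot)u$ Borel. We call $X\in\mathcal X$ a *solution* of (1) if, for all $v\in V$ and $t\ge0$,
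$$(X(t)-X_0,v)=\lim_{n\to\infty}\Big[\int_0^t\chi_n\langle F(\bar X),v\rangle\,ds+\int_0^t\chi_nG(\bar X)^*v\,dL\Big] \tag{3}$$
in probability. Here $\chi_n$ is the indicator of $\{\|F(\bar X)\|_*+\|G(\bar X)\|_{\mathcal L(U,H)}\le n\}$.

This definition does not refer to a splitting. The cut-off is needed only because, as in [13], growth conditions are not imposed on $F$ and $G$ separately.

**Theorem 2 (main theorem).** *Let $L$ be any cylindrical Lévy process, and let $F,G$ be as above. Assume:*

1. *Every $G(v)$ radonifies every $L(t)$. This is automatic if $G$ takes values in $\mathcal L_2(U,H)$.*
2. *For one splitting of $L$, the pair $\big(F+G(\cdot)b,\ G(\cdot)Q^{1/2}\big)$ satisfies* (H) *with $\mathcal K=\mathcal L_2(U,H)$.*

*Then, for every $\mathcal F_0$-measurable $H$-valued $X_0$, equation (1) has a solution in $\mathcal X$, unique up to indistinguishability.*

We deduce this from the square-integrable case. Let $(M_j)$ be a finite or infinite sequence of real processes such that every finite subfamily is a mean-zero $(\mathcal F_t)$-Lévy process with covariance matrix $tI$. For predictable $g=(g_j)$ with values in $\ell^2(H)$ and locally square-integrable paths, write $\int g\,dM=\sum_j\int g_j\,dM_j$. This includes integrals against cylindrical Wiener processes and compensated Poisson random measures on standard Borel spaces.

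**Theorem 3.** *Let $(A,B)$ satisfy* (H) *with $\mathcal K=\ell^2(H)$. For every $\mathcal F_0$-measurable $H$-valued $X_0$ there is a unique $X\in\mathcal X$ with*
$$X(t)=X_0+\int_0^tA(\bar X)\,ds+\int_0^tB(\bar X)\,dM,\qquad t\ge0. \tag{4}$$

The hypotheses of the first corollary do not involve the noise at all.

**Corollary 4.** *Let $(F,0)$ satisfy* (H). *Let $G:V\to\mathcal L_2(U,H)$ satisfy $\|G(v)\|_2\le C(1+|v|)$ and*
$$\|G(v)-G(w)\|_2^2\le K(R)(1+\|v\|^p+\|w\|^p)|v-w|^2\qquad(|v|,|w|\le R).$$
*Then (1) has a unique solution for every cylindrical Lévy process $L$ and every $\mathcal F_0$-measurable $X_0$.*

The second allows gradient noise of any size.

**Corollary 5.** *Let $\mathbb Ee^{iL(t)u}=e^{-t|u|^\alpha}$ with $\alpha\in(0,2)$. Let $p=2$ and $\theta>0$. Suppose that $(F,0)$ satisfies* (H), *with $\theta\|v-w\|^2$ added to the left side of* (H2) *and with $\theta$ in place of $K(R)^{-1}$ in* (H3). *Then (1) has a unique solution for every Lipschitz map $G:V\to\mathcal L_2(U,H)$, whatever its Lipschitz constant.*

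## 3. The Lévy–Itô decomposition

Fix an orthonormal basis $(e_j)$ of $U$, let $U_0$ be its linear span, and take càdlàg versions $\ell_j$ of $Le_j$. By Borel–Cantelli there are $\beta_j>0$ with $\sum_j\beta_j\sup_{t\le j}|\ell_j(t)|<\infty$ a.s. Hence $\ell=(\ell_j)$ is a càdlàg $(\mathcal F_t)$-Lévy process in the Hilbert space
$$E=\Big\{z\in\mathbb R^{\mathbb N}:\sum_j\beta_j^2z_j^2<\infty\Big\},$$
and the classical theory [20, Chapter 4] applies to it. Let $\nu$ be its Lévy measure.

For $u\in U_0$ put $u\cdot z=\sum_j(u,e_j)z_j$, so that $L(t)u=u\cdot\ell(t)$. The Lévy–Khintchine formula gives $|\mathbb Ee^{iL(1)u}|=e^{-\Psi(u)}$, where
$$\Psi(u)=\tfrac12q(u)+\int_E\big(1-\cos(u\cdot z)\big)\,\nu(dz)$$
and $q\ge0$ is a quadratic form. Since $L(1)$ is continuous, $\Psi(u)\to0$ as $|u|\to0$. In particular, $q(u)\le C|u|^2$.

Call a Borel set $\Lambda\subset E$ a *cut* if
$$\nu(\Lambda)<\infty\qquad\text{and}\qquad\sup_{u\in U_0,\ |u|\le1}\int_{\Lambda^c}(u\cdot z)^2\,\nu(dz)<\infty .$$

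### 3.1. Cuts exist

The next proof adapts the minimax argument behind the Nikishin–Maurey factorization theorem [19, 18] to the infinite measure $\nu$. For other uses of factorization in stochastic integration, see [4].

**Lemma 6.** *There are cuts of arbitrarily small measure.*

*Proof.* Fix $\eta>0$, and choose $\delta>0$ such that $\Psi(u)\le\eta$ for $|u|\le\delta$. Since $1-\cos nx\le n^2(1-\cos x)$, we have $\Psi(nu)\le n^2\Psi(u)$ for $n\in\mathbb N$. Therefore
$$\Psi(u)\le2\eta(1+|u|^2/\delta^2),\qquad u\in U_0 .$$

Let $\mathcal C$ be the set of finite sums $f(z)=\sum_i(u_i\cdot z)^2$ with $u_i\in U_0$ and $\sum_i|u_i|^2\le\delta^2$. This set is convex. For such an $f$ and independent standard Gaussian variables $\gamma_i$,
$$\int(1-e^{-f/2})\,d\nu=\mathbb E\int\Big(1-\cos\sum_i\gamma_i\,u_i\cdot z\Big)\nu(dz)\le\mathbb E\,\Psi\Big(\sum_i\gamma_iu_i\Big)\le4\eta .$$
As $x\wedge1\le3(1-e^{-x/2})$ for $x\geq 0$, we obtain
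$$\int(f\wedge1)\,d\nu\le\kappa:=12\eta\qquad(f\in\mathcal C). \tag{5}$$

Put
$$\mathcal D=\Big\{\varphi\in L^2(\nu):0\le\varphi\le1,\ \int\varphi\,d\nu\le\kappa\Big\}.$$
This set is convex, bounded and, by Fatou's lemma, closed. Hence it is weakly compact. The sets $E_k=\{1/k\le|z|_E\le k\}$ have finite measure, and each $f\in\mathcal C$ is bounded on them. So the sets
$$\mathcal D(f,k)=\Big\{\varphi\in\mathcal D:\int_{E_k}(1-\varphi)f\,d\nu\le\kappa\Big\}$$
are weakly closed. They decrease in $k$.

We claim that they have the finite intersection property. Otherwise $\bigcap_{i\le n}\mathcal D(f_i,k)=\emptyset$ for some $f_1,\dots,f_n\in\mathcal C$ and some $k$. Then the compact convex set
$$\Big\{\Big(\int_{E_k}(1-\varphi)f_i\,d\nu\Big)_{i\le n}:\varphi\in\mathcal D\Big\}\subset\mathbb R^n$$
misses $(-\infty,\kappa]^n$. A strictly separating functional has nonnegative coefficients. Normalizing them gives a convex combination $f\in\mathcal C$ of the $f_i$ with $\mathcal D(f,k)=\emptyset$. But $1_{\{f>1\}}\in\mathcal D(f,k)$ by (5), a contradiction.

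Thus some $\varphi$ lies in all the sets $\mathcal D(f,k)$. By monotone convergence, $\int(1-\varphi)f\,d\nu\le\kappa$ for all $f\in\mathcal C$. The set $\Lambda=\{\varphi>1/2\}$ then satisfies
$$\nu(\Lambda)\le2\kappa,\qquad\int_{\Lambda^c}(u\cdot z)^2\,\nu(dz)\le2\kappa|u|^2/\delta^2.\qquad\blacksquare$$

### 3.2. Cuts give splittings

**Lemma 7.** *Every cut $\Lambda$ gives a splitting of rate $\nu(\Lambda)$ with*
$$(Qu,u)=q(u)+\int_{\Lambda^c}(u\cdot z)^2\,\nu(dz),\qquad u\in U_0. \tag{6}$$

*Proof.* Let $T_i$ and $Z_i$ be the times and values of the jumps of $\ell$ that lie in $\Lambda$. For nonnegative predictable $\chi$ and nonnegative Borel $f$, the compensation formula on $(T_{i-1},T_i]$ gives
$$\mathbb E[\chi(T_i)f(Z_i)]=\mathbb E[\chi(T_i)]\ \nu(\Lambda)^{-1}\int_\Lambda f\,d\nu .$$
So the $Z_i$ are identically distributed, and $Z_i$ is independent of $\mathcal F_{T_i-}$. (If $\nu(\Lambda)=0$, there are no such jumps.)

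The process $\ell^0(t)=\ell(t)-\sum_{T_i\le t}Z_i$ is an $(\mathcal F_t)$-Lévy process with Lévy measure $\nu|_{\Lambda^c}$ and the same Gaussian part as $\ell$. For $u\in U_0$, the variable $u\cdot\ell^0(t)$ is therefore square-integrable. Its mean is $tb_0(u)$, with $b_0$ linear. Its variance is $t(Qu,u)$, where (6) defines a bounded operator $Q$. Hence
$$M(t)u=u\cdot\ell^0(t)-tb_0(u)$$
extends by $L^2$-continuity to a cylindrical Lévy process on $U$ with mean zero and covariance $Q$.

Let $u_n\in U_0$ tend to $0$ in $U$. Then $L(1)u_n-M(1)u_n\to0$ in probability. On the event $\{T_1>1\}$, which has positive probability, this variable equals the constant $b_0(u_n)$. So $b_0$ is continuous, and $b_0=(b,\cdot)$ for some $b\in U$.

It follows that, for each $t$,
$$\sum_{T_i\le t}u\cdot Z_i=L(t)u-t(b,u)-M(t)u$$
is continuous in probability in $u\in U_0$. On the event $\{T_{i-1}\le s<T_i\le t<T_{i+1}\}$, with $T_0=0$, the increment of this process over $(s,t]$ is $u\cdot Z_i$. These events, for rational $s,t$, cover $\Omega$ up to a null set. So $u\mapsto u\cdot Z_i$ is continuous in probability and extends to a cylindrical random variable $\xi_i$. Identity (2) extends from $U_0$ to $U$ by continuity. ∎

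Lemmas 6 and 7 prove Theorem 1.

**Remark.** The exponent $2$ in Lemma 6 cannot be raised. Let $U=L^2(0,1)$ and
$$L(t)u=\int_{(0,1)^2} y\,u(x)\,\tilde N(t,dx,dy),$$
where $\tilde N$ is a compensated Poisson measure with intensity $y^{-2}dx\,dy$. If $\nu(\Lambda)<\infty$ and $r>2$, then $\int_{\Lambda^c}|u\cdot z|^r\,d\nu=\int_0^1|u|^rw\,dx$ for a weight $w>0$ a.e. This is unbounded on the unit ball of $U_0$. For this reason we need Theorem 3, which uses second moments only.

### 3.3. Integration

Fix a splitting. By Gram–Schmidt, choose $u_j\in U$ such that $(Q^{1/2}u_j)$ is an orthonormal basis of $\overline{Q^{1/2}U}$. The processes $M_j=Mu_j$ are as in Theorem 3, and
$$M(t)u=\sum_j(Qu_j,u)M_j(t)\ \text{ in }L^2,\qquad\sum_j|\Phi Qu_j|^2=\|\Phi Q^{1/2}\|_2^2 \tag{7}$$
for $u\in U$ and $\Phi\in\mathcal L(U,H)$.

For an $\mathcal F_{T_i-}$-measurable $U$-valued variable $\eta$, put $\xi_i\eta=\sum_j(\eta,e_j)\xi_ie_j$. By independence and Fubini's theorem, this series converges in probability, and given $\eta=u$ its law is that of $\xi_iu$. Consequently $\eta\mapsto\xi_i\eta$ is linear and continuous in probability. It also commutes with multiplication by $\mathcal F_{T_i-}$-measurable scalars.

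For bounded predictable $U$-valued $\psi$, define
$$\int_0^t\psi\,dL=\int_0^t(b,\psi)\,ds+\sum_j\int_0^t(Qu_j,\psi)\,dM_j+\sum_{T_i\le t}\xi_i\psi(T_i). \tag{8}$$
This map is linear, and each term turns bounded pointwise convergence into convergence in probability. For $\psi=1_\Gamma1_{(r,s]}u$ with $\Gamma\in\mathcal F_r$, it equals $1_\Gamma(L(s\wedge t)-L(r\wedge t))u$.

By the monotone class theorem, these properties determine the integral of $\chi u$ for bounded real predictable $\chi$. By finite-dimensional approximation, they determine it for every bounded predictable $\psi$. In particular, (8) does not depend on the splitting.

## 4. Proof of Theorem 3

We show that suitable approximate solutions are precompact for locally uniform convergence in probability, on the original probability space. The main tool is Lemma 9, which replaces the compactness of $V\subset H$.

### 4.1. Tools

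By (H3), (H4) and Young's inequality, there is a nondecreasing function $K_1$ with
$$\|A(v)\|_*^{p'}+\|B(v)\|_{\mathcal K}^2\le K_1(|v|)(1+\|v\|^p). \tag{9}$$

Next, $A$ is norm-to-weak continuous and $B$ is continuous. Indeed, let $v_n\to v$ in $V$, and let $a$ be a weak limit point of the bounded sequence $A(v_n)$. Apply (H2) to $v_n$ and $v-\varepsilon w$ and pass to the limit. This gives
$$\langle a-A(v-\varepsilon w),w\rangle\le C\varepsilon\qquad(0<\varepsilon\le1).$$
By (H1), $a=A(v)$. Then (H2) gives $B(v_n)\to B(v)$.

We use three classical facts.

**(F1) Finite-dimensional equations** [9, Theorem 1]. Suppose that $H=V$ is finite-dimensional and that there are finitely many $M_j$. Then (4) has a global solution if $A$ and $B$ are continuous, the left side of (H2) is at most $C_R|v-w|^2$ for $|v|,|w|\le R$, and $2(A(v),v)+\|B(v)\|_{\mathcal K}^2\le C(1+|v|^2)$.

**(F2) Itô's formula** [10, Theorem 1]. Let $\tau\le\infty$ be a stopping time, and let $Y$ be an adapted càdlàg $H$-valued process with
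$$Y(t)=Y(0)+\int_0^{t\wedge\tau}f\,ds+N(t),\qquad N(t)=\int_0^{t\wedge\tau}g\,dM .$$
Assume that $f,g$ are predictable and that $\int_0^{t\wedge\tau}(\|Y\|^p+\|f\|_*^{p'}+\|g\|_{\mathcal K}^2)\,ds<\infty$ a.s. for all $t$. Then
$$|Y(t)|^2-|Y(0)|^2-\int_0^{t\wedge\tau}\big(2\langle f,Y\rangle+\|g\|_{\mathcal K}^2\big)\,ds=2\int_0^t(Y_-,dN)+[N]_t-\langle N\rangle_t .$$
The cited theorem gives this for $t<\tau$; at $\tau$, take left limits and compare jumps. The right side is a local martingale. It is a martingale if $Y_-$ is bounded on $(0,\tau]$ and $\mathbb E\int_0^\tau\|g\|_{\mathcal K}^2\,ds<\infty$.

**(F3) The deterministic energy space** [23, Proposition 23.23]. The space
$$\mathcal W=\{y\in L^p(0,T;V):y'\in L^{p'}(0,T;V^*)\}$$
embeds continuously in $C([0,T];H)$. Integration by parts holds in $\mathcal W$, and $V$-valued polynomials are dense in it.

We also use an elementary stochastic Gronwall estimate.

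**Lemma 8.** *Let $D\ge0$ be adapted and càdlàg, and let $D(t)-D(0)-\int_0^th\,ds$ be a local martingale. Suppose that $h\le\rho D+\zeta'$ a.e. Here $\rho\ge0$ is progressive and locally integrable, and $\zeta$ is adapted and absolutely continuous with $\zeta(0)=0$. Then, for $\varepsilon,c,\eta>0$,*
$$\mathbb P\Big(\sup_{[0,T]}D>\varepsilon,\ \int_0^T\rho\,ds\le c,\ \sup_{[0,T]}|\zeta|<\eta\Big)\le\frac{e^c}{\varepsilon}\big(\mathbb ED(0)+\eta\big).$$

*Proof.* Put $w(t)=\exp(-\int_0^t\rho\,ds)$. Then $wD$ is at most $D(0)+\int w\,d\zeta$ plus a local martingale starting at $0$. Since $w$ decreases from $1$, integration by parts gives $|\int_0^tw\,d\zeta|\le\sup_{[0,t]}|\zeta|$.

Let $\sigma=T\wedge\inf\{t:D(t)>\varepsilon\text{ or }|\zeta(t)|\ge\eta\}$. Localization and Fatou's lemma give $\mathbb E[w(\sigma)D(\sigma)]\le\mathbb ED(0)+\eta$. On the event in question, $w(\sigma)D(\sigma)\ge e^{-c}\varepsilon$. ∎

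Two solutions $X,X'$ of (4) therefore coincide. Indeed, by (F2) and (H2), Lemma 8 applies with $\zeta=0$ and
$$D=|X-X'|^2,\qquad\rho=K(|X|\vee|X'|)(1+\|\bar X\|^p+\|\bar X'\|^p). \tag{10}$$
Let $\eta\to0$ and then $c\to\infty$.

The next lemma is in the spirit of Grothendieck's double limit criterion. It lets us use subsequences that depend on $\omega$.

**Lemma 9.** *Let $a_{n,m}$ be $[0,1]$-valued random variables, and put $a^m=(a_{n,m})_n\in[0,1]^{\mathbb N}$. Suppose that, almost surely, every cluster point of $(a^m)_m$ in the product topology is a sequence tending to $0$. Then every infinite set $\mathcal I\subset\mathbb N$ contains a sequence $m_j\to\infty$ with*
$$\lim_{n\to\infty}\lim_{j\to\infty}\mathbb Ea_{n,m_j}=0 .$$

*Proof.* Give $n\in\mathbb N$ the mass $2^{-n}$. Choose $m_j\in\mathcal I$, $m_j\to\infty$, such that $a^{m_j}$ converges weakly in $L^2(\Omega\times\mathbb N)$ to some $(g_n)$. Then $\lim_j\mathbb Ea_{n,m_j}=\mathbb Eg_n$.

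By Mazur's lemma, there are finite convex combinations with deterministic weights such that, almost surely,
$$\sum_{m\ge k}\lambda_m^ka_{n,m}\to g_n\quad(k\to\infty)\qquad\text{for every }n .$$
Fix $\omega$ at which both this and the hypothesis hold. The probability measures $\sum_m\lambda_m^k\delta_{a^m(\omega)}$ on the compact metrizable space $[0,1]^{\mathbb N}$ have a weak limit point $\pi$.

For every $k$, the measure $\pi$ is carried by the closure of $\{a^m(\omega):m\ge k\}$. So it is carried by the set of cluster points. Dominated convergence now gives $g_n(\omega)=\int c_n\,\pi(dc)\to0$, and then $\mathbb Eg_n\to0$. ∎

### 4.2. Two approximations

We may assume that $X_0$ is bounded. The general case follows by pasting solutions over the $\mathcal F_0$-measurable sets $\{k-1\le|X_0|<k\}$.

Put $H_n=\operatorname{span}(h_1,\dots,h_n)$ and $P_nf=\sum_{l\le n}\langle f,h_l\rangle h_l$ for $f\in V^*$. On $\mathcal K=\ell^2(H)$ put
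$$S_ng=(P_ng_1,\dots,P_ng_n,0,\dots).$$
The $S_n$ are orthogonal projections increasing to the identity.

**Proposition 10.** *Suppose that $X_n\in\mathcal X$ satisfy*
$$X_n(t)=\pi_nX_0+\int_0^t\pi_nA(\bar X_n)\,ds+\int_0^tS_nB(\bar X_n)\,dM \tag{11}$$
*in one of the following cases:*

- (a) *$B=S_kB$ for a fixed $k$, the index runs over $n\ge k$, and $\pi_n=P_n$;*
- (b) *$\pi_n=I$.*

*Then a subsequence converges to a solution of (4), locally uniformly in $H$, in probability.*

This implies Theorem 3. For each $k$, the pair $(A,S_kB)$ satisfies (H), and its Galerkin equations are solvable by (F1). Case (a) gives a solution of (4) with coefficients $(A,S_kB)$. As $k$ varies, these solutions form a sequence to which case (b) applies.

*Proof of Proposition 10.* Write $A_n=A(\bar X_n)$, $B_n=B(\bar X_n)$ and $N_n=\int S_nB_n\,dM$.

**Step 1: bounds.** In both cases, (F2) shows that
$$|X_n(t)|^2-|X_n(0)|^2-\int_0^t\big(2\langle A_n,\bar X_n\rangle+\|S_nB_n\|_{\mathcal K}^2\big)\,ds \tag{12}$$
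is a local martingale. By (H3), $e^{-C_0t}(1+|X_n(t)|^2)$ is a nonnegative supermartingale. So, for fixed $T$, the variables $\sup_{[0,T]}|X_n|$ are bounded in probability.

If $\sigma\le T$ is a stopping time with $|X_n|\le R$ on $[0,\sigma)$, then (12), (H3) and localization give
$$\mathbb E\int_0^\sigma\|\bar X_n\|^p\,ds\le K(R)\big(\mathbb E|X_0|^2+C_0T(1+R^2)\big). \tag{13}$$
Combine these bounds with (9), and use stopping and Doob's inequality for $N_n$. It follows that
$$\Sigma_n=\sup_{[0,T]}(|X_n|+|N_n|)+\int_0^T\big(\|\bar X_n\|^p+\|A_n\|_*^{p'}+\|B_n\|_{\mathcal K}^2\big)\,ds$$
is bounded in probability, uniformly in $n$.

**Step 2: comparison of two approximations.** Let $n<m$, and define $D$ and $\rho$ by (10) for the pair $X_n,X_m$. We claim that Lemma 8 applies with $\zeta=\zeta_{n,m}$, where
$$\zeta_{n,m}(t)=\begin{cases}2\displaystyle\int_0^t\langle A_n,(I-P_n)X_m\rangle\,ds&\text{in case (a)},\\[2ex]2\displaystyle\int_0^t(B_n,(I-S_n)B_m)_{\mathcal K}\,ds&\text{in case (b)}.\end{cases}$$

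In case (a), this follows from (F2), (H2) and the identity
$$(P_nA_n-P_mA_m,X_n-X_m)=\langle A_n-A_m,X_n-X_m\rangle+\langle A_n,(I-P_n)X_m\rangle .$$

In case (b), it follows from (F2), (H2) and the following estimate in $\mathcal K$:
$$\begin{aligned}\|S_nB_n-S_mB_m\|^2&\le\|S_n(B_n-B_m)\|^2+\|(I-S_n)B_m\|^2\\&\le\|B_n-B_m\|^2+2(B_n,(I-S_n)B_m).\end{aligned}$$
The first line uses orthogonality. The second uses $\|y\|^2\le\|x-y\|^2+2(x,y)$ with $x=(I-S_n)B_n$ and $y=(I-S_n)B_m$.

**Step 3: the errors satisfy the hypothesis of Lemma 9.** Fix $r>0$. For indices $n<m$ put
$$a_{n,m}=1_{\{\Sigma_n\le r,\ \Sigma_m\le r\}}\Big(1\wedge\sup_{[0,T]}|\zeta_{n,m}|\Big),$$
and set all other entries equal to $0$.

Fix $\omega$, and suppose that $m_j\to\infty$ and $a_{n,m_j}\to c_n$ for every $n$. We show that $c_n\to0$. Let $\mathcal J=\{n:\Sigma_n(\omega)\le r\}$. Then $c_n=0$ for $n\notin\mathcal J$. We may assume that all $m_j$ lie in $\mathcal J$, since $c=0$ if infinitely many do not.

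*Case (b).* Along a subsequence, $B_{m_j}\rightharpoonup g$ in $L^2(0,T;\mathcal K)$. For fixed $n$, the functions $\zeta_{n,m_j}$ are equicontinuous and converge pointwise. So they converge uniformly to $2\int_0^\cdot(B_n,(I-S_n)g)_{\mathcal K}\,ds$. Hence
$$c_n\le2\sqrt r\,\|(I-S_n)g\|_{L^2(0,T;\mathcal K)}\to0 .$$

*Case (a).* Every $N_n$ takes values in the fixed finite-dimensional space $H_k$. Therefore the functions
$$y_n=X_n-N_n=P_nX_0+\int_0^\cdot P_nA_n\,ds,\qquad n\in\mathcal J,$$
are bounded in $L^p(0,T;V)\cap C([0,T];H)$. Along a subsequence, $y_{m_j}\rightharpoonup y$ in $L^p(0,T;V)$ and $A_{m_j}\rightharpoonup f$ in $L^{p'}(0,T;V^*)$. Testing against each $h_l$ shows that $y'=f$, so $y\in\mathcal W$.

Define $\mathcal E_n:L^p(0,T;V)\to C[0,T]$ by
$$(\mathcal E_nx)(t)=2\int_0^t\langle A_n,x-P_nx\rangle\,ds .$$
Each $\mathcal E_n$ is compact, by Hölder's inequality and Arzelà–Ascoli. Since $(I-P_n)N_m=0$, we have $\zeta_{n,m}=\mathcal E_ny_m$. Thus $c_n\le\|\mathcal E_ny\|_\infty$.

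For $x\in\mathcal W$, integration by parts gives
$$\int_0^t\langle A_n,P_nx\rangle\,ds=\int_0^t(y_n',x)\,ds=(y_n,x)\Big|_0^t-\int_0^t\langle x',y_n\rangle\,ds .$$
So the operators $\mathcal E_n:\mathcal W\to C[0,T]$, $n\in\mathcal J$, are uniformly bounded. If $x$ is a polynomial with coefficients in $\bigcup_lH_l$, then $\mathcal E_nx=0$ for large $n$. Such polynomials are dense in $\mathcal W$ by (F3). Hence $\mathcal E_ny\to0$ along $\mathcal J$, and $c_n\to0$.

**Step 4: precompactness.** Let $\varepsilon>0$ and let $\mathcal I$ be an infinite set of indices. Choose $r$ with $\mathbb P(\Sigma_n>r)\le\varepsilon$ for all $n$. On $\{\Sigma_n,\Sigma_m\le r\}$ we have $\int_0^T\rho\,ds\le c:=K(r)(T+2r)$. For $0<\eta\le1$ and $n<m$, Lemma 8 gives
$$\mathbb P\Big(\sup_{[0,T]}|X_n-X_m|>\varepsilon\Big)\le2\varepsilon+\frac{\mathbb Ea_{n,m}}{\eta}+\frac{e^c}{\varepsilon^2}\big(\mathbb E|X_0-\pi_nX_0|^2+\eta\big).$$
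Choose $\eta$ small. Then use Lemma 9 to choose first $n\in\mathcal I$ and then $m\in\mathcal I$, with $m>n$, so that the right side is at most $3\varepsilon$.

Thus $(X_n)$ has no uniformly separated subsequence in the complete metric $\mathbb E[1\wedge\sup_{[0,T]}|X-X'|]$ on adapted càdlàg processes. So it is precompact.

Diagonalizing over $T$ and relabelling a subsequence, we obtain an adapted càdlàg $H$-valued process $X$ with $X(0)=X_0$ and
$$\sum_n2^n\sup_{[0,n]}|X_n-X|<\infty\quad\text{a.s.}$$

**Step 5: identification of the limit.** We use Minty's monotonicity argument. The process
$$\Theta=|X|+\sum_n2^n|X_n-X|$$
is adapted and càdlàg. Fix $R$ and put $\tau=R\wedge\inf\{t:\Theta(t)>R\}$. On $[0,\tau)$,
$$|X|\le R,\qquad|X_n|\le R,\qquad|X_n-X|\le2^{-n}R. \tag{14}$$

Let $\mu$ be the measure $1_{(0,\tau]}\,dt\,d\mathbb P$ on the predictable $\sigma$-field. By (13) and (14), $X\in V$ $\mu$-a.e. Using also (9), we have along a further subsequence
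$$\bar X_n\rightharpoonup\bar X\text{ in }L^p(\mu;V),\qquad A_n\rightharpoonup f\text{ in }L^{p'}(\mu;V^*),\qquad B_n\rightharpoonup g\text{ in }L^2(\mu;\mathcal K).$$
Then also $S_nB_n\rightharpoonup g$.

Test (11) at time $t\wedge\tau$ against $h_l$. The left side converges almost surely, and the right side converges weakly in $L^1(\Omega)$. Therefore
$$X(t\wedge\tau)=X_0+\int_0^{t\wedge\tau}f\,ds+\int_0^{t\wedge\tau}g\,dM. \tag{15}$$

Apply (F2) to (15), and stop (12) at $\tau$. By (14), the local martingales involved are martingales. Fatou's lemma and $\|S_nB_n\|_{\mathcal K}\le\|B_n\|_{\mathcal K}$ give
$$\begin{aligned}\int\big(2\langle f,\bar X\rangle+\|g\|_{\mathcal K}^2\big)d\mu&=\mathbb E|X(\tau)|^2-\mathbb E|X_0|^2\\&\le\liminf_n\int\big(2\langle A_n,\bar X_n\rangle+\|B_n\|_{\mathcal K}^2\big)d\mu.\end{aligned} \tag{16}$$

Let $\phi$ be predictable and $V$-valued with $\|\phi\|\le1$. Let $0\le\varepsilon\le1$ and $Y=\bar X-\varepsilon\phi$. By (H2), (13) and (14),
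$$\int\big(2\langle A_n-A(Y),\bar X_n-Y\rangle+\|B_n-B(Y)\|_{\mathcal K}^2\big)d\mu\le C_R(\varepsilon+2^{-n}R)^2,$$
with $C_R$ independent of $n$ and $\varepsilon$. Expand the left side. Use (16) for $2\langle A_n,\bar X_n\rangle+\|B_n\|_{\mathcal K}^2$, and weak convergence for the remaining terms. This gives
$$\int\big(2\varepsilon\langle f-A(\bar X-\varepsilon\phi),\phi\rangle+\|g-B(\bar X-\varepsilon\phi)\|_{\mathcal K}^2\big)d\mu\le C_R\varepsilon^2 .$$

Taking $\varepsilon=0$ gives $g=B(\bar X)$. Now drop the square, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By (H1), (H4) and dominated convergence, $\int\langle f-A(\bar X),\phi\rangle\,d\mu\le0$. Since $\phi$ is arbitrary, $f=A(\bar X)$.

Finally, $\tau\uparrow\infty$ as $R\to\infty$. So $X\in\mathcal X$, and (15) becomes (4). ∎

## 5. Proof of Theorem 2

Use the given splitting and the processes $M_j$ of Section 3.3. Put
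$$A(v)=F(v)+G(v)b,\qquad B(v)=(G(v)Qu_j)_j .$$
By (7), $(A,B)$ satisfies (H) with $\mathcal K=\ell^2(H)$.

**The large jumps.** Each $G(v)$ radonifies $M(t)$, because
$$\mathbb E\sum_l\big(M(t)G(v)^*h_l\big)^2=t\|G(v)Q^{1/2}\|_2^2<\infty .$$
It also radonifies $L(t)$ and the drift, hence the last term of (2). The covering by events $\{T_{i-1}\le s<T_i\le t<T_{i+1}\}$ used in Lemma 7 shows that it radonifies every $\xi_i$.

Let $Y$ be $V$-valued and $\mathcal F_{T_i-}$-measurable. Given $Y=v$, the sequence $(\xi_iG(Y)^*h_l)_l$ has the law of $(\xi_iG(v)^*h_l)_l$. So
$$G(Y)\xi_i:=\sum_l\big(\xi_iG(Y)^*h_l\big)h_l$$
converges a.s. in $H$. It is $\mathcal F_{T_i}$-measurable, and by continuity $(G(Y)\xi_i,h)=\xi_iG(Y)^*h$ for every $h\in H$.

**An equivalent equation.** For $X\in\mathcal X$, insert (8) into (3). Since $\chi_n\uparrow1$ everywhere, (9) and dominated convergence show that (3) is equivalent to
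$$X(t)=X_0+\int_0^tA(\bar X)\,ds+\int_0^tB(\bar X)\,dM+\sum_{T_i\le t}G(\bar X(T_i))\xi_i. \tag{17}$$
The convention in the definition of $\bar X$ plays no role here, because
$$\mathbb E\sum_i1_{\{X(T_i-)\notin V\}}=\lambda\,\mathbb E\int_0^\infty1_{\{X(s-)\notin V\}}\,ds=0 .$$
If $\lambda=0$, Theorem 3 finishes the proof. Assume that $\lambda>0$.

**Existence.** We use interlacing, as in [11, Theorem IV.9.1]. Put $T_0=0$, and suppose that $X$ has been constructed on $[0,T_i]$.

By the strong Markov property, the processes $M_j(T_i+\cdot)-M_j(T_i)$ satisfy the assumptions of Theorem 3 in the filtration $(\mathcal F_{T_i+t})$. Let $Y_i$ be the corresponding solution of (4) with initial value $X(T_i)$. Put $X(t)=Y_i(t-T_i)$ on $[T_i,T_{i+1})$. This determines the $\mathcal F_{T_{i+1}-}$-measurable variable $\bar X(T_{i+1})$. Then put
$$X(T_{i+1})=Y_i(T_{i+1}-T_i)+G(\bar X(T_{i+1}))\xi_{i+1}.$$
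Since $T_i\to\infty$, this defines a process $X\in\mathcal X$ satisfying (17).

**Uniqueness.** Suppose that two solutions $X,X'$ agree on $[0,T_i]$, and put $\tau=T_{i+1}$. The process
$$Y(t)=\int_0^{t\wedge\tau}\big(A(\bar X)-A(\bar X')\big)\,ds+\int_0^{t\wedge\tau}\big(B(\bar X)-B(\bar X')\big)\,dM$$
is càdlàg in $H$ by (17), and equals $X-X'$ on $[0,\tau)$.

By (F2) and (H2), Lemma 8 applies with $D=|Y|^2$, $\zeta=0$ and $\rho$ as in (10). Hence $Y=0$. So $X=X'$ on $[0,\tau)$ and $\bar X(\tau)=\bar X'(\tau)$. Equation (17) then gives $X(\tau)=X'(\tau)$. Induction on $i$ completes the proof. ∎

## 6. Consequences

### Proof of Corollary 4

Take any splitting given by Theorem 1. For $\Phi\in\mathcal L_2(U,H)$ and $h\in H$,
$$2(\Phi b,h)+\|\Phi Q^{1/2}\|_2^2\le(1+\|Q\|)\|\Phi\|_2^2+|b|^2|h|^2 .$$
Apply this to $(\Phi,h)=(G(v)-G(w),v-w)$ to get (H2), and to $(G(v),v)$ to get (H3). Conditions (H1) and (H4) follow from the continuity of $G$ on $V$ and its linear growth. The map $F$ is Borel by Section 4.1. So Theorem 2 applies. ∎

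### Proof of Corollary 5

Here $\ell$ has the law of a sequence of independent Brownian motions, subordinated by one $\alpha/2$-stable subordinator. So $\nu$ is the image of
$$c_\alpha s^{-1-\alpha/2}\,ds\otimes N(0,1)^{\otimes\mathbb N}(d\gamma)$$
under $(s,\gamma)\mapsto\sqrt s\,\gamma$. By the law of large numbers, the set
$$\Lambda_r=\Big\{z:\limsup_n\frac1n\sum_{j\le n}z_j^2>r\Big\}$$
corresponds to $\{s>r\}$. It is therefore a cut for every $r>0$, and (6) gives
$$Q=\frac{c_\alpha r^{1-\alpha/2}}{1-\alpha/2}\,I .$$

Given $\delta>0$, choose $r$ so that $\|Q\|\le\delta$. Then
$$2(\Phi b,h)+\|\Phi Q^{1/2}\|_2^2\le2\delta\|\Phi\|_2^2+\delta^{-1}|b|^2|h|^2 .$$
For small $\delta$, the terms $\theta\|v-w\|^2$ and $\frac\theta2\|v\|^2$ absorb the $V$-norm contributions of $G$ to (H2) and (H3). Conditions (H1) and (H4) are immediate, and Theorem 2 applies. ∎

### The theorem of Kosmala and Riedle

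We read [13] with $G$ measurable, with $G(v)$ bounded on $U$ (its adjoint is used there), and with the square that is missing from its monotonicity condition.

In the notation of [13], assumption (A6) implies that
$$\Lambda_k=\{z:c_j|z_j|>k\text{ for some }j\}$$
is a cut for large $k$, with $\nu(\Lambda_k)=m^c(k)\to0$. The corresponding splitting has drift $P_k^c$, martingale part $M_k^c$ and covariance $Q_k$. Conditions (A1′)–(A4′) at one such level give (H) with $p=2$.

Moreover, $L(t)=P_k^c(t)+M_k^c(t)$ outside an event of probability at most $t\,m^c(k)$. Since every $G(v)Q_k^{1/2}$ is Hilbert–Schmidt, $G(v)$ radonifies $L(t)$. Thus Theorem 2 recovers the main theorem of [13], with uniqueness in the energy class $\mathcal X$.

Needing only one level matters even for diagonal noise. In the symmetric stable example of [13] with all $\sigma_j\neq0$, one has $Q_k=k^{2-\alpha}I/(2-\alpha)$. For $F=\Delta$, coercivity at all levels then excludes transport noise. But $\Lambda_k$ is a cut for every real $k>0$ in that example, so the proof of Corollary 5 applies with $k$ small.

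### Examples

**Navier–Stokes equations on an arbitrary open subset of $\mathbb R^2$.** Let $V$ and $H$ be the closures of the divergence-free test fields in $H^1$ and $L^2$. Put
$$\langle F(v),w\rangle=-(\nabla v,\nabla w)+(v\otimes v,\nabla w).$$
Then $\langle F(v),v\rangle=-|\nabla v|^2$. Ladyzhenskaya's inequality gives $\|F(v)\|_*\le C(1+|v|)\|v\|$ and
$$2\langle F(v)-F(w),v-w\rangle+\|v-w\|^2\le C(1+\|w\|^2)|v-w|^2 .$$
Corollary 4 gives well-posedness for every cylindrical Lévy process and every Lipschitz map $G:H\to\mathcal L_2(U,H)$.

For canonical $\alpha$-stable noise, Corollary 5 also covers transport noise $G(v)e_j=\Pi(\sigma_j\cdot\nabla v)$, where $\Pi$ is the orthogonal projection onto $H$. The only condition is $\sum_j\|\sigma_j\|_\infty^2<\infty$.

**A degenerate equation on $\mathbb R^d$.** Let $p>\max(2,d)$. Take $H=L^2(\mathbb R^d;\mathbb C)$ as a real Hilbert space, and $V=\{v\in H:\nabla v\in L^p\}$, which embeds in $L^\infty$. Put
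$$F(v)=\Delta_pv+i\,v^2\bar v ,$$
where $\bar v$ is the complex conjugate. Then
$$\langle F(v),v\rangle=-\|\nabla v\|_{L^p}^p,\qquad\|F(v)\|_*\le C\big(\|v\|^{p-1}+|v|^2\|v\|\big),$$
$$\langle F(v)-F(w),v-w\rangle\le C(\|v\|^2+\|w\|^2)|v-w|^2 .$$
So $(F,0)$ satisfies (H), and Corollary 4 applies. Here $V$ is not a Hilbert space, its embedding in $H$ is not compact, and the monotonicity bound involves both arguments.
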